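# Purely absolutely continuous spectrum up to the edges for the Anderson model on a product of a tree with a finite graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entire spectrum of the Anderson model on the product of a regular tree with any finite graph is almost surely purely absolutely continuous, provided the potential is bounded by an explicit constant. The single-site distribution is otherwise arbitrary, and for the tree itself the constant is optimal. For unbounded potentials with finite moments we obtain the optimal range of energies at low disorder.

## Introduction

Klein [K] proved that the Anderson model on a tree with branching number $K$ has, at low disorder, purely absolutely continuous spectrum on compact subsets of $(-2\sqrt K,2\sqrt K)$. Other approaches appear in [ASW], [FHS] and [JL]. On the product of a tree with a finite graph, the free spectrum is a union of translates of this band. Froese, Halasan and Hasler [FHH] proved pure absolute continuity inside the *intersection* of the translates, for $K=2$ and the graph with two vertices. Klein and Sadel [KS] extended this to all $K$ and all finite graphs, again inside the intersection.

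The results that reach the band edges require the potential to have a regular density. On the tree, Aizenman and Warzel [AW1] found absolutely continuous spectrum out to $|E|=K+1$. For potentials bounded by a constant less than $(\sqrt K-1)^2/2$ they proved purity near the spectral edges, and they conjectured purity of the whole spectrum at weak enough disorder [AW2]. Drogin and Smart [DS] proved this conjecture, as well as purity on compact subsets of $(-K-1,K+1)$. Their disorder threshold depends on the regularity of the density. Shamis [Sh] extended the mechanism of [AW1] to matrix potentials from ensembles such as the GOE.

Here we remove both the restriction to the intersection and all regularity assumptions. The results are new for the tree as well, for example for Bernoulli potentials. In place of a contraction estimate for the Green function recursion, we use a lower bound for $H-\lambda$ on $\ell^p$ with $p<2$, together with the fact that rare sets determined by the potential can be cut cheaply into finite pieces.

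## The model and the main results

Let $\mathbb T$ be the tree in which every vertex has $K+1\ge3$ neighbours, $\Delta$ its adjacency operator, and $o$ a fixed vertex. On $\ell^2(\mathbb T;\mathbb C^m)$ consider
$$H=\Delta+Q,\qquad Q_x=A+kV_x .$$
Here $A$ is a real symmetric matrix with distinct eigenvalues $a_1,\dots,a_n$, the $V_x$ are i.i.d. real symmetric matrices, and $k\in\mathbb R$. The *Anderson model on* $\mathbb T\times\mathcal G$ is the case where $A$ is the adjacency matrix of the finite graph $\mathcal G$ and $V_x$ is diagonal with i.i.d. entries. For $\lambda=E+i\eta$ with $\eta>0$, let $G_x$ be the diagonal $m\times m$ block of $(H-\lambda)^{-1}$ at $x$.

**Theorem 1.** *Suppose that $\|kV_o\|\le\kappa$ almost surely, where*
$$0<\kappa<\frac{(\sqrt K-1)^2}{4n-2}.$$
*Then $\sup_{\operatorname{Im}\lambda>0}\mathbb E\|G_o\|^s<\infty$ for some $s>1$, and almost surely the whole spectrum of $H$ is purely absolutely continuous.*

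Let $J_\cap$ and $J_\cup$ be the intersection and the union of the intervals $(a_j-K-1,\,a_j+K+1)$. Call $(A,V)$ *irreducible* if no subspace of $\mathbb C^m$ other than $0$ and $\mathbb C^m$ is invariant under $A$ and under all differences of points in the support of $V_o$. The Anderson model is irreducible when $\mathcal G$ is connected and the potential is not constant.

**Theorem 2.** *Suppose that $\|V_o\|$ has finite moments of all orders. Let $I$ be a compact subset of $J_\cap$ or, if $(A,V)$ is irreducible, of $J_\cup$. There is $k_0>0$ such that for each $|k|<k_0$, almost surely $H$ has no singular spectrum in $I$.*

For the Anderson model with $K=2$ and two vertices, $J_\cup=(-4,4)$. The interval in [FHH] and [KS] is $(-2\sqrt2+1,2\sqrt2-1)$.

Sharpness follows from the localization argument of Aizenman [A].

**Proposition 3.** *(i) Consider the Anderson model with single-site density at most $C_0/(1+v^2)$, and a compact interval $I$ disjoint from $\overline{J_\cup}$. For $0<|k|<k_0(K,A,C_0,I)$ the spectrum in $I$ is almost surely pure point.*

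*(ii) If $m=1$ and $\kappa>(\sqrt K-1)^2/2$, there is a distribution of $Q_o$ on $[-\kappa,\kappa]$ for which $H$ has an interval of pure point spectrum.*

Gaussian potentials give spectrum $\mathbb R$, so $J_\cup$ is optimal up to its boundary points. Direct sums of scalar models show the same for $J_\cap$ when irreducibility is dropped. We do not claim that the constant in Theorem 1 is optimal for $n>1$, or that the moment hypothesis, which is that of [KS], is necessary. As in [KS], the tree is unrooted. The proof uses its homogeneity, and rooted trees are not treated.

## Outline of the argument

Except in the proof of Proposition 3, $\|Q_o\|$ has all moments and $\lambda$ ranges over a bounded subset $D$ of the upper half plane. Constants $C,c>0$ may depend on $D$ and on the law of $Q_o$, but not on $\lambda$.

For a directed edge $e=(x,y)$ put $\bar e=(y,x)$, and let $\mathbb T_e$ be the component of $y$ when the edge is removed. The *successors* $e_1,\dots,e_K$ of $e$ are the edges $(y,w)$ with $w\ne x$. The successors of $e_i$ are written $e_{ij}$. Let $Z_e$ be the Green matrix at $y$ of $H$ restricted to $\mathbb T_e$. The Schur complement formula gives
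$$Z_e^{-1}=Q_y-\lambda-\sum_iZ_{e_i},\qquad G_x^{-1}=Q_x-\lambda-\sum_{w\sim x}Z_{(x,w)}=Z_{\bar e}^{-1}-Z_e. \tag{1}$$
Set $Y_e=\operatorname{Im}Z_e$, $W_x=\operatorname{Im}G_x$ and $S_e=\eta+\sum_iY_{e_i}$. These matrices are real and positive definite, and
$$Y_e=Z_e^*S_eZ_e,\qquad W_x=G_x^*(S_{\bar e}+Y_e)G_x. \tag{2}$$

The first proposition holds at any disorder. It says that the imaginary parts have a single typical size $\xi$, which may be very small.

**Proposition 4.** *Suppose that the matrices in the support of $Q_o$ have no common nontrivial invariant subspace in $\mathbb R^m$. There is a number $\xi=\xi(\lambda)\ge c\eta$ such that*
$$\mathbb E\log^+\bigl(\|W_o\|/\xi\bigr)\le C,\qquad \mathbb E\bigl(\xi\|Y_e^{-1}\|\bigr)^r\le C_r\quad\text{for all }r>0.$$

A *factor* is a random function on $\mathbb T$, or a random subset of $\mathbb T$, obtained from $(V_x)$ by a measurable map that commutes with all automorphisms of $\mathbb T$. We say that $H$ is *coercive on $D$* if there are $p>1$, $h_0<\infty$ and, for each $\lambda\in D$, a factor $h_x\ge1$ with the following properties.

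**(C1)** Almost surely, for every Hilbert space $\mathcal H$ and every finitely supported $\psi:\mathbb T\to\mathbb C^m\otimes\mathcal H$,
$$\sum_xh_x^{-p}|\psi(x)|^p\le\sum_x|((H-\lambda)\psi)(x)|^p .$$

**(C2)** Every moment of $h_o$ is bounded on $D$.

**(C3)** Almost surely, the set $\mathcal B$ of vertices within distance one of $\{h>h_0\}$ has upper density at most $1/2$ along every ray.

**Proposition 5.** *In the setting of Proposition 4, suppose that $H$ is coercive on $D$. Then $\phi_x=(\operatorname{tr}W_x/\xi)^{1/2}$ satisfies $\mathbb E(\phi_o/h_o)^p\le C$.*

Low disorder enters only in the next two statements.

**Proposition 6.** *Under the hypothesis of Theorem 1, every real $E$ with $\operatorname{dist}(E,\sigma(\Delta+A))\le\kappa$ is the centre of a half disc on which $H$ is coercive, with constant $h$.*

**Proposition 7.** *Let $E_0\in J_\cap$, or let $E_0\in J_\cup$ and $(A,V)$ be irreducible. There is a half disc centred at $E_0$ on which $H$ is coercive for each sufficiently small $k\neq0$.*

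**Proof of Theorems 1 and 2.** Suppose that $H$ is coercive on $D$. Split $\mathbb R^m$ orthogonally into minimal subspaces invariant under the support of $Q_o$. Then $H$ is a direct sum, and each summand is coercive and satisfies the hypothesis of Proposition 4. For each summand, and an edge $e$ starting at $o$, (2) gives
$$\|G_o\|\le\|W_o\|^{1/2}\|Y_e^{-1}\|^{1/2}\le(\phi_o/h_o)\cdot h_o\cdot(\xi\|Y_e^{-1}\|)^{1/2}.$$
By Propositions 4 and 5, (C2) and Hölder's inequality, $\sup_D\mathbb E\|G_o\|^s<\infty$ for $1<s<p$.

Now let $D$ be a half disc and $I'$ an open interval compactly contained in its diameter. Fatou's lemma shows that almost surely $\liminf_{\eta\downarrow0}\int_{I'}\|G_x\|^s\,dE<\infty$ for all $x$. By weak compactness in $L^s$, all spectral measures are absolutely continuous on $I'$.

For Theorem 2, cover $I$ by finitely many such intervals using Proposition 7. For Theorem 1, use Proposition 6 to cover the compact set $\sigma(\Delta+A)+[-\kappa,\kappa]$, which contains $\sigma(H)$. Outside the resulting discs the resolvent is uniformly bounded. ∎

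## Proofs

We begin with a tail estimate that will be used several times. Proposition 4 comes from writing the logarithmic potential of the density of states as a sum of non-negative terms, and Proposition 5 comes from an entropy inequality. We then verify coercivity. The section ends with the proof of Proposition 3.

A bootstrap of the following kind was used for imaginary parts of Green functions in [AW3].

**Lemma 8.** *Let $X_e\ge0$ be identically distributed, with $X_e$ determined by the potential on $\mathbb T_e$. Suppose that for $e=(x,y)$,*
$$X_e\le C(1+\|Q_y\|)\Bigl(\min_iX_{e_i}+\sum_i\min_jX_{e_{ij}}\Bigr). \tag{3}$$
*Suppose also that, as parameters vary, $C$ and each moment of $\|Q_o\|$ stay bounded and the laws of $X_e$ are tight. Then each moment of $X_e$ stays bounded.*

**Proof.** Let $T(t)=\mathbb P(X_e>t)$. Each minimum in (3) is over at least two independent copies, so
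$$T(t^{4/3})\le(K+1)T(t)^2+\mathbb P\bigl(C(K+1)(1+\|Q_o\|)>t^{1/3}\bigr).$$
Fix $r$, and put $t_j=t_0^{(4/3)^j}$ and $u_j=2(K+1)T(t_j)$. For large $t_0$ we have $u_0\le\frac12$ and $u_{j+1}\le\frac12u_j^2+\frac12t_{j+1}^{-r}$. By induction $u_j\le\max(2^{-2^j},t_j^{-r})$. Hence $T(t)\le C_rt^{-3r/4}$. ∎

### Proof of Proposition 4

*Step 1.* Let $\mathcal N$ be the expected trace of the spectral measure at $o$. We claim that
$$\mathcal F:=\frac{K-1}2\,\mathbb E\log|\det G_o|-\frac{K+1}2\,\mathbb E\log|\det Z_e|=\int\log|t-\lambda|\,d\mathcal N(t). \tag{4}$$
This is a matrix version of a formula in [BBGSS]. All logarithms below are integrable, by (1), (2) and the resolvent bound $1/\eta$.

By (1), $1-Z_eZ_{\bar e}=G_x^{-1}Z_{\bar e}=Z_eG_y^{-1}$. Therefore
$$\mathcal F=\mathbb E\log|\det G_o^{-1}|-\frac{K+1}2\,\mathbb E\log|\det(1-Z_eZ_{\bar e})|.$$
The logarithmic derivatives in $\lambda$ of these two determinants are
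$$-\operatorname{tr}G_o-\sum_{w\sim o}\operatorname{tr}(G_oZ'_{(o,w)})\qquad\text{and}\qquad-\operatorname{tr}(G_xZ_e')-\operatorname{tr}(G_yZ_{\bar e}').$$
The terms containing $Z'$ cancel in expectation, leaving $2\partial_\lambda\mathcal F=-\mathbb E\operatorname{tr}G_o$. So the two sides of (4), which are real, differ by a constant. Both equal $m\log\eta+o(1)$ as $\lambda=i\eta\to i\infty$, which proves (4). Since $\mathcal N$ has a finite second moment, $\mathcal F\le C$ on $D$.

*Step 2.* For positive definite matrices write $P:P'=(P^{-1}+P'^{-1})^{-1}$. This parallel sum is monotone and homogeneous, and $\det(P:P')=\det P\det P'/\det(P+P')$. For any matrices $B,B'$,
$$(B+B')(P+P')^{-1}(B+B')^*\le BP^{-1}B^*+B'P'^{-1}B'^*.$$
Indeed, with $U=[BP^{-1/2},B'P'^{-1/2}]$ the right side is $UU^*$ and the left side is $U\Pi U^*$, where $\Pi$ projects orthogonally onto the range of $\binom{P^{1/2}}{P'^{1/2}}$. This is the projection inequality of [FHH]. Applying it to $W_x^{-1}$, by means of (1) and (2), gives
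$$W_x\ge Y_{\bar e}:S_e. \tag{5}$$

The matrices $Y_0=Y_{\bar e}$ and $Y_i=Y_{e_i}$ are i.i.d. Add one more independent copy $Y_{K+1}$. Write $\langle P\rangle=\mathbb E\log\det P$ and
$$S_j=\eta+Y_1+\dots+Y_j,\qquad\pi_j=\langle Y_0:S_j\rangle=\langle Y_0\rangle+\langle S_j\rangle-\langle S_{j+1}\rangle .$$
By (2),
$$4\mathcal F=(K-1)\bigl(\langle W_x\rangle-\langle S_{K+1}\rangle\bigr)+(K+1)\bigl(\langle S_K\rangle-\langle Y_0\rangle\bigr).$$
This can be rearranged as
$$4\mathcal F=(K-1)\bigl(\langle W_x\rangle-\pi_K\bigr)+2\bigl(\langle S_1\rangle-\langle Y_1\rangle\bigr)+2\sum_{j=1}^{K-1}(\pi_K-\pi_j). \tag{6}$$
Every term on the right is non-negative, by (5) and monotonicity. Hence every term is bounded on $D$.

Consider the metric $\rho(P,P')=\min\{\log t:t^{-1}P\le P'\le tP\}$, and write $P\approx P'$ when $\mathbb E\rho(P,P')\le C$. Notice that
$$P\le P'\quad\Longrightarrow\quad\rho(P,P')\le\log\det P'-\log\det P. \tag{7}$$
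So (6) gives $S_1\approx Y_1$ and
$$W_x\approx Y_0:S_K\approx Y_0:S_1\approx Y_0:Y_1.$$
Since $S_K$ is symmetric in $Y_1$ and $Y_2$, it follows that $Y_0:Y_1\approx Y_0:Y_2$. This relation holds for any three independent copies. With fresh copies $Y',Y''$ we obtain $Y_0:Y_1\approx Y_0:Y'\approx Y'':Y'$. By Fubini's theorem we can fix a deterministic value $\Xi$ of $Y'':Y'$ such that
$$W_x\approx\Xi\approx Y_0:Y_1. \tag{8}$$
Also $\eta/2\le(\eta+Y_0):(\eta+Y_1)\approx\Xi$, so $\Xi\ge c\eta$.

*Step 3.* Let $\delta_x^*:\ell^2(\mathbb T;\mathbb C^m)\to\mathbb C^m$ be evaluation at $x$, and put $\Phi(x)=\sqrt\eta\,\delta_x^*(H-\lambda)^{-1}$. Then
$$\Phi(x)\Phi(x)^*=W_x,\qquad(Q_x-\lambda)\Phi(x)+\sum_{w\sim x}\Phi(w)=\sqrt\eta\,\delta_x^*. \tag{9}$$
Consequently $\|\Xi^{-1/2}(Q_o-\lambda)W_o^{1/2}\|\le C+\sum_{w\sim o}\|\Xi^{-1/2}W_w^{1/2}\|$. Together with (8) this gives
$$\mathbb E\log^+\|\Xi^{-1/2}Q_o\Xi^{1/2}\|\le C. \tag{10}$$

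Let $\xi'>\xi''$ be consecutive eigenvalues of $\Xi$, and let $\Pi$ be its spectral projection onto $[\xi',\infty)$. Then
$$\|(1-\Pi)Q_o\Pi\|\le(\xi''/\xi')^{1/2}\,\|\Xi^{-1/2}Q_o\Xi^{1/2}\|. \tag{11}$$
By the hypothesis and compactness, $\mathbb P(\|(1-\Pi)Q_o\Pi\|\ge c)\ge c$ for all nontrivial real orthogonal projections $\Pi$. So (10) and (11) give $\xi'/\xi''\le C$. We may therefore replace $\Xi$ in (8) by the scalar $\xi=\|\Xi\|$. This proves the first bound. It also shows that $X_e=(\xi\|Y_e^{-1}\|)^{1/2}$ is tight, because $Y_0\ge Y_0:Y_1$.

*Step 4.* Since $S_e\ge Z_{e_i}^*S_{e_i}Z_{e_i}$, we have $\|Z_{e_i}S_e^{-1/2}\|\le\|S_{e_i}^{-1/2}\|$. Thus
$$\|Y_e^{-1}\|^{1/2}=\|Z_e^{-1}S_e^{-1/2}\|\le\|Q_y-\lambda\|\,\|S_e^{-1/2}\|+\sum_i\|S_{e_i}^{-1/2}\|.$$
As $\|S_e^{-1}\|\le\min_i\|Y_{e_i}^{-1}\|$, the variables $X_e$ satisfy (3). Lemma 8 gives the second bound. ∎

### Proof of Proposition 5

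We use two known facts. The *mass transport principle* [LP, Chapter 8] states that $\mathbb E\sum_xf(o,x)=\mathbb E\sum_xf(x,o)$ for every random $f\ge0$ whose law is invariant under automorphisms. The *edge–vertex entropy inequality* ([B], [BS], [CHV]) states that a factor $\chi$ with finitely many values satisfies, for $x\sim y$,
$$(K+1)\operatorname{Ent}(\chi_x,\chi_y)\ge2K\operatorname{Ent}(\chi_x),$$
where $\operatorname{Ent}$ is Shannon entropy.

For an invariant vertex set $U$, put $\nu(U)=\mathbb P(o\in U)$ and let $[U]$ be the set of edges with both ends in $U$. For an invariant edge set $F$, put $\mu(F)=\frac12\mathbb E\deg_F(o)$.

It is a known consequence of the entropy inequality that sparse factors have average degree at most about two. Precisely, if $U$ is a factor and $\nu=\nu(U)\in(0,1)$, then
$$\mu([U])-\nu\le\frac{(K+1)\nu}{\log(1/\nu)}. \tag{12}$$
To see this, let $\chi=1_U$ and $a=\mathbb P(y\in U\mid x\in U)$. The mutual information of $\chi_x$ and $\chi_y$ is at least $\nu(a\log(1/\nu)-\log2)$. By the entropy inequality it is at most $\frac2{K+1}\nu(\log(1/\nu)+1)$. Since $\mu([U])=(K+1)a\nu/2$, (12) follows.

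**Lemma 9.** *For each $\delta>0$ there is $\epsilon=\epsilon(\delta,K)>0$ with the following property. Let $U_0\supset U_1\supset\dots\supset U_l=\mathcal B$ be factors such that $\nu(U_0\setminus\mathcal B)\le\epsilon$ and $\mathcal B$ has upper density at most $1/2$ along every ray. Then there is a random edge set $F$, jointly invariant with the potential and with finite components, such that*
$$\mu([U_j]\setminus F)\le\delta\,\nu(U_j\setminus\mathcal B)\qquad\text{for all }j.$$

**Proof.** Fix $U=U_j$. Let $U^\infty$ be the union of its infinite components, and $U'$ the union of the bi-infinite paths it contains. The set $U'$ is a factor, and its induced degrees $\deg'$ are at least two. Set $\deg'=0$ off $U'$.

Give a non-backtracking path $x_0,\dots,x_t$ in $U'$ the weight $\prod_{0<i<t}(\deg'x_i-1)^{-1}$. The paths of length $t\ge1$ starting at $x$ have total weight $\deg'x$, and so do those ending at $x$. Starting from $o$ and averaging over the potential, these weights define a measure on rays of total mass $\mathbb E\deg'o$. By mass transport, the event $x_t\in\mathcal B$ has measure $\mathbb E[\deg'o;\,o\in\mathcal B]$ for every $t$. Averaging over $t$ and using Fatou's lemma shows that this is at most $\frac12\mathbb E\deg'o$. Hence
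$$\nu(U')\le\tfrac12\mathbb E\deg'o\le\mathbb E[\deg'o;\,o\notin\mathcal B]\le(K+1)\,\nu(U\setminus\mathcal B).$$

Each vertex of $U^\infty\setminus U'$ has exactly one edge leading to infinity within $U$. This gives a bijection from $U^\infty\setminus U'$ onto $[U^\infty]\setminus[U']$. By mass transport and (12), for small enough $\epsilon$,
$$\mu([U^\infty])-\nu(U^\infty)=\mu([U'])-\nu(U')\le\tfrac\delta2\,\nu(U\setminus\mathcal B). \tag{13}$$

We construct $F$ by adding edges in stages $j=l,\dots,0$, keeping the components finite. Isolated vertices count as components. At stage $j$, first add all edges of the finite components of $U=U_j$. If $\nu(U\setminus\mathcal B)=0$ this completes the stage, since $\mathcal B$ contains no ray.

Otherwise, repeat the following step. Each component of $F$ in $U^\infty$ tosses a fair coin and chooses uniformly an edge of $[U]$ leaving it. This edge is added if the component shows heads and the component at the other end shows tails. Components stay finite. On $\{o\in U^\infty\}$, the component $\Lambda_o$ of $o$ grows with conditional probability at least $1/4$ at each repetition. By mass transport,
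$$\mu([U]\setminus F)=\mu([U^\infty])-\nu(U^\infty)+\mathbb E\bigl[|\Lambda_o|^{-1};\,o\in U^\infty\bigr].$$
After a sufficiently large deterministic number of repetitions, the last term is at most $\frac\delta2\nu(U\setminus\mathcal B)$. With (13) this gives the required bound, and later stages only add edges. ∎

We return to the proposition. Let $\delta>0$, to be fixed below, and put $\phi^*_x=\max_{d(x,y)\le1}\phi_y$. By Proposition 4 there is $t\ge1$, independent of $\lambda$, with $\mathbb P(\phi_o^*>t)\le\epsilon(\delta,K)$. Apply Lemma 9 to
$$U_j=\mathcal B\cup\{\phi^*>2^jt\}.$$
For fixed $\lambda$ the function $\phi$ has a deterministic bound. So $U_j=\mathcal B$ for large $j$, and $M=\mathbb E(\phi_o/h_o)^p$ is finite.

With the Hilbert–Schmidt norm, $\Phi$ takes values in a space $\mathbb C^m\otimes\mathcal H$, and $|\Phi(x)|=\sqrt\xi\,\phi_x$. For a component $\Lambda$ of $F$, apply (C1) to $1_\Lambda\Phi/\sqrt\xi$. Using (9) and $\eta\le C\xi$ we find
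$$\sum_{x\in\Lambda}(\phi_x/h_x)^p\le C\sum_{x\in\Lambda}\Bigl(1+\sum_{y\sim x,\ xy\notin F}\max(\phi_x,\phi_y)^p\Bigr).$$
Take $\Lambda=\Lambda_o$, divide by $|\Lambda_o|$ and take expectations. By mass transport, each average over $\Lambda_o$ may be replaced by the value at $o$. An edge with $\max(\phi_x,\phi_y)>2^jt$ lies in $[U_j]$. Therefore
$$\begin{aligned}M&\le Ct^p+C\delta\sum_{j\ge0}(2^jt)^p\,\mathbb P(\phi_o^*>2^jt,\ o\notin\mathcal B)\\&\le Ct^p+C\delta\,\mathbb E[(\phi_o^*)^p;\,o\notin\mathcal B]\\&\le Ct^p+C\delta(K+2)h_0^pM.\end{aligned}$$
The constants $C$ do not depend on $\delta$. Choosing $\delta$ small, we absorb the last term and obtain $M\le2Ct^p$. ∎

### Proof of Proposition 6

Choose an end of $\mathbb T$, so that each vertex has one parent and $K$ children. Write $\Delta=\Delta_-+\Delta_+$, where $\Delta_-$ evaluates at the parent and $\Delta_+$ sums over the children. Then $\Delta_+\Delta_-=K$. On $\ell^p(\mathbb T;\mathbb C^m\otimes\mathcal H)$ we have $\|\Delta_-\|=r$ and $\|\Delta_+\|=K/r$, where $r=K^{1/p}$.

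Define $\alpha_j,\beta_j$ by
$$\alpha_j+\beta_j=E-a_j,\qquad\alpha_j\beta_j=K,\qquad|\alpha_j|\ge|\beta_j|. \tag{14}$$
Put $b_j=|\alpha_j|+|\beta_j|=\max(|E-a_j|,2\sqrt K)$. Order these numbers increasingly and set $b_{n+1}=\infty$. By assumption $b_1\le2\sqrt K+\kappa$. If $l$ is the first index with $b_{l+1}>b_l+4\kappa$, then $b_l\le2\sqrt K+(4l-3)\kappa$.

Choose $b$ slightly larger than $b_l+2\kappa$ if $l<n$, and slightly larger than $b_n+\kappa$ if $l=n$. The bound on $\kappa$ ensures that $2\sqrt K<b<K+1$, and by construction
$$C_1:=\frac1{b-b_l}+\frac1{b_{l+1}-b}<\frac1\kappa .$$
Define $p\in(1,2)$ by $r+K/r=b$. Then $|\alpha_j|<r$ for $j\le l$, and $|\alpha_j|>r$ for $j>l$.

On the $j$th eigenspace of $A$ we have $\Delta+A-E=(1-\Delta_+/\alpha_j)(\Delta_--\alpha_j)$. This has the left inverse
$$\sum_{u,v\ge0}\alpha_j^u\beta_j^v(\Delta_+/K)^{u+v+1}\quad(j\le l),\qquad-\sum_{u,v\ge0}\alpha_j^{-u-v-1}\Delta_-^u\Delta_+^v\quad(j>l).$$
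The sum $\sum_{u+v=N}|\alpha_j|^u|\beta_j|^v$ increases with $b_j$. So the first series, acting on all the eigenspaces with $j\le l$ together, has norm at most
$$\sum_{u,v}|\alpha_l|^u|\beta_l|^vr^{-u-v-1}=\frac1{b-b_l}.$$
Similarly the second series, acting on the remaining eigenspaces, has norm at most $1/(b_{l+1}-b)$. It follows that
$$\|(H-\lambda)\psi\|_p\ge\bigl(C_1^{-1}-\kappa-|\lambda-E|\bigr)\|\psi\|_p .$$
Thus (C1) holds near $E$ with a constant $h=h_0$, and $\mathcal B$ is empty. ∎

This completes the proof of Theorem 1.

### Proof of Proposition 7

A *solution on* $e=(x,y)$ is a function $f:\{x\}\cup\mathbb T_e\to\mathbb C^m$ with $(H-\lambda)f=0$ on $\mathbb T_e$. Its *data* on an edge $(u,w)$ are $(f(u),f(w))$, and their *size* is the larger of the two norms. For $0<\theta<1$ put $\|f\|_\theta=\sup_w\theta^{-d(x,w)}|f(w)|$. Let $X_e(\theta)\in[1,\infty]$ be the least number such that all data of size at most one on $e$ extend to a solution with $\|f\|_\theta\le X_e(\theta)$.

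These variables satisfy (3). Indeed, given data $(a,b)$, use the data $(b,-a-(Q_y-\lambda)b)$ on the successor with smallest $X_{e_i}$. On each other successor $e_i$ use $(b,0)$. Continue from there with $(0,-b)$ on the edge $e_{ij}$ with smallest $X_{e_{ij}}$, and with zero on the remaining branches.

*Step 1. If $X_e(\theta)$ is tight on $D$ for some $\theta<1$, then $H$ is coercive on $D$.*

Let $y$ be a child of $x$, and let $f$ be a solution on $(x,y)$ with data $(0,b)$, extended by zero. Then $(H-\lambda)f=b\,\delta_x$. Since $H$ equals its transpose, every finitely supported $\psi$ satisfies
$$b^t\psi(x)=\sum_wf(w)^t((H-\lambda)\psi)(w).$$
Letting $b$ run through the standard basis gives
$$|\psi(x)|\le\sqrt m\,X_{(x,y)}\sum_{j\ge1}\bigl((\theta\Delta_+)^j|(H-\lambda)\psi|\bigr)(x).$$
Choose $p>1$ with $\theta K^{1-1/p}<1$. Then (C1) holds with $h_x=C\max_{y\sim x}X_{(x,y)}$, and Lemma 8 gives (C2).

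For (C3) it suffices to consider rays $x_0,x_1,\dots$ from $o$. For $i\ge1$, let $R_i$ be the maximum of $\|Q_{x_i}\|$ and of $X_e$ over the edges that leave the ray at $x_i$ and their successors. For a fixed ray the $R_i$ are i.i.d., and their law is tight on $D$.

By (3), for an edge of the ray ending at $x_i$, in either direction, $X_e$ is bounded in terms of $R_{i-1},R_i,R_{i+1}$. A second use of (3) bounds $X_e$ for the edges entering $x_i$ from outside the ray. Thus for each $R$ there is $h_0$ such that $x_j\notin\mathcal B$ whenever $j\geq4$ and $R_i\le R$ for all $|i-j|\le3$.

The probability that some ray has at least $N/15$ indices $i\le N$ with $R_i>R$ is at most
$$(K+1)K^N2^N\,\mathbb P(R_1>R)^{N/15}.$$
This is summable in $N$ when $R$ is large. By the Borel–Cantelli lemma, $\mathcal B$ has upper density at most $7/15$ along every ray.

*Step 2. A criterion at finite depth.*

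The *block* of $e$ consists of the first $N$ generations of vertices in $\mathbb T_e$. Suppose that $L_e$ and $M_e$ are functions of the potential in the block with the following property. All data of size at most one extend to a function that solves the equation in the block, is bounded by $M_e$, and has data of size at most $L_e$ on the $K^N$ outgoing edges. Suppose also that for some $q>0$, uniformly on $D$,
$$K^N\,\mathbb EL_e^q\le\tfrac12,\qquad\mathbb EM_e^q\le C. \tag{15}$$
Extend block by block. Different blocks are independent, so
$$\mathbb EX_e(\theta)^q\le C\sum_{j\ge0}2^{-j}\theta^{-q(jN+N+1)}.$$
This is finite for $\theta$ near one. By Step 1, it remains to verify (15).

One extension is always available: give every child of $y$ the value $-(a+(Q_y-\lambda)b)/K$, and continue in the same way. We call this the *radial* extension. Each step multiplies the size by at most $C(1+\|Q_y\|)$. So its optimal constants satisfy $L_e\le M_e$ and $\mathbb EM_e^q\le C_q^N$, uniformly for $|k|\le1$.

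From now on $\alpha_j,\beta_j$ are given by (14) at $E=E_0$.

**Case $E_0\in J_\cap$.**

At $k=0$ and $\lambda=E_0$, the radial step is a linear map with eigenvalues $\alpha_j/K$ and $\beta_j/K$, all of modulus less than one. Choose $N$ so that $L_e\le\frac12$ at these parameter values, and then $q$ so that $K^N2^{-q}<\frac12$. By dominated convergence, (15) holds for $(k,\lambda)$ near $(0,E_0)$.

**Case $E_0\in J_\cup$ with $(A,V)$ irreducible.**

Now the radial extension may grow in some eigenspaces of $A$. The next lemma shows that the random coupling can cancel this growth, at a cost polynomial in $1/|k|$.

**Lemma 10.** *There are $\theta<1$ and $\tau>0$ with the following property. Define $X_e^0(\theta)$ using the truncated potential $Q^0_x=A+kV_x1_{\{\|kV_x\|\le\tau\}}$. Then $|k|^{m-1}X_e^0(\theta)$ is tight, uniformly for $|\lambda-E_0|\le\tau$ and small $k\ne0$.*

**Proof.** In this proof all constants, including those in $\approx$, are also independent of $k$. Some $\alpha_j$, say $\alpha_1$, has modulus less than $K$. Choose $\theta<1$ with $K\theta>|\alpha_1|$ and $K\theta\ne|\alpha_j|$ for all $j$.

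Consider functions on $\mathbb T_e$ with the norm $\|\cdot\|_\theta$, taking the value at $x$ to be zero and orienting the tree away from $x$. On this space $\|\Delta_-\|\le1/\theta<\sqrt K$ and $\|\Delta_+\|\le K\theta$. On the $j$th eigenspace of $A$,
$$\Delta+A-E_0=(\Delta_+-\alpha_j)(1-\Delta_-/\alpha_j).$$
The second factor is invertible. The first is invertible if $|\alpha_j|>K\theta$, and otherwise has the right inverse $K^{-1}\Delta_-(1-\alpha_j\Delta_-/K)^{-1}$. So $\Delta+A-E_0$ has a bounded right inverse $\mathcal R$.

Let $U=Q^0-A+E_0-\lambda$, so that $\|U\|\le2\tau$. If $f_0$ is a free solution at $E_0$ and $\tau$ is small, then $f_0-\mathcal R(1+U\mathcal R)^{-1}Uf_0$ is a solution for $Q^0$ at $\lambda$. It agrees with $f_0$ at $x$ and differs from $f_0$ in norm by at most $C\tau\|f_0\|_\theta$. We apply this twice, writing $d=d(x,w)$.

First take $f_0(w)=\boldsymbol\alpha^{-d}a$, where $\boldsymbol\alpha$ acts as $\alpha_j$ on the $j$th eigenspace. This gives solutions $f_e^a$ of norm at most $C|a|$ with data $(a,\Gamma_ea)$, where $\Gamma_e=\boldsymbol\alpha^{-1}+O(\tau)$. In particular
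$$T_e:=Q_y^0-\lambda+\sum_i\Gamma_{e_i}=-\boldsymbol\alpha+O(\tau)$$
is bounded and has a bounded inverse.

Next take $f_0(w)=\sum_{u+v=d-1}\alpha_1^{-u}(\alpha_1/K)^v\,b$, where $u,v\ge0$ and $b$ is a unit eigenvector of $A$ for $a_1$. This gives a solution of norm at most $C$ with data $(0,b')$, where $|b'|\ge\frac12$.

Let $\Omega_e$ be the set of $b$ for which $(0,b)$ extends to a solution of norm at most one. This set is compact, convex and balanced. It lies in the unit ball $\mathbb B$ and contains a vector of length $c$. We claim that
$$T_e^{-1}\Omega_{e_i}\subset C\,\Omega_e,\qquad\Gamma_e\Omega_{e_i}\subset C\,\Omega_e. \tag{16}$$
For the first inclusion, suppose that $T_eb\in\Omega_{e_i}$. Extend $(0,b)$ by using $f^b_{e_j}$ on every successor $e_j$ and adding a solution with data $(0,-T_eb)$ on $e_i$. For the second, let $a\in\Omega_{e_i}$. Extend $(a,0)$ by using $(0,-a)$ on $e_i$ and zero on the other successors, and subtract the result from $f_e^a$.

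For $0<\epsilon\le1$, the inclusions (16) remain true for the sets $\Omega_e+\epsilon\mathbb B$, with constants independent of $\epsilon$. By John's theorem, the inscribed ellipsoid of maximal volume gives a positive Hermitian matrix $P_e$ with
$$P_e^{1/2}\mathbb B\subset\Omega_e+\epsilon\mathbb B\subset\sqrt{2m}\,P_e^{1/2}\mathbb B.$$
Thus
$$P_{e_i}\le C\,T_eP_eT_e^*,\qquad\Gamma_eP_{e_i}\Gamma_e^*\le CP_e .$$
The matrices $P_e$ and $P_{e_i}$ have the same law, and $T_e$ is bounded. So (7) gives $P_{e_1}\approx T_eP_eT_e^*\approx P_{e_2}$. Since $P_{e_1}$ and $P_{e_2}$ are independent, there is a deterministic $\Xi$ with $P_e\approx\Xi$, and $\|\Xi\|\ge c$. It follows that $\mathbb E\log^+\|\Xi^{-1/2}B\,\Xi^{1/2}\|\le C$ for $B=T_e$ and for $B=\Gamma_e$. By the definition of $T_e$, the same holds for $B=Q_y^0$.

Let $V'$ be an independent copy of $V_o$. By irreducibility and compactness, every nontrivial orthogonal projection $\Pi$ on $\mathbb C^m$ satisfies
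$$\|(1-\Pi)A\Pi\|\ge c\qquad\text{or}\qquad\mathbb P\bigl(\|(1-\Pi)(V_o-V')\Pi\|\ge c\bigr)\ge c.$$
In either case, after decreasing $c$, we have $\mathbb P(\|(1-\Pi)Q_o^0\Pi\|\ge c|k|)\ge c$ for small $k$. By (11), consecutive eigenvalues of $\Xi^{1/2}$ have ratio at most $C/|k|$. Hence $\Xi^{1/2}\ge c|k|^{m-1}$.

Given $\delta>0$, there is therefore $c_\delta\in(0,1)$, independent of $\epsilon$, such that
$$\Omega_e+\epsilon\mathbb B\supset2c_\delta|k|^{m-1}\mathbb B$$
with probability at least $1-\delta$. Take $\epsilon=c_\delta|k|^{m-1}$. On this event, comparing support functions gives $\Omega_e\supset\epsilon\mathbb B$. Writing $(a,b)=(a,\Gamma_ea)+(0,b-\Gamma_ea)$ then shows that $X_e^0(\theta)\le C/\epsilon$. ∎

Lemmas 8 and 10 give $\mathbb P(X_e^0(\theta)>|k|^{-m})=O(|k|^r)$ for every $r$. Let $N$ be the least integer with $\theta^N\le|k|^{m+1}$, so that $N=O(\log(1/|k|))$.

Call a block *good* if the extension property of Step 2 holds there with $L_e=|k|$ and $M_e=|k|^{-m}$. This event depends only on the potential in the block. It occurs whenever $X_e^0(\theta)\le|k|^{-m}$ and $Q=Q^0$ throughout the block. The block has at most $K^N\le|k|^{-C}$ vertices, and $V_o$ has all moments. So a block is bad with probability $O(|k|^r)$ for every $r$.

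On bad blocks use the radial extension. The Cauchy–Schwarz inequality gives
$$K^N\,\mathbb EL_e^q\le K^N|k|^q+K^NC_{2q}^{N/2}\,\mathbb P(\text{bad})^{1/2}.$$
For a large fixed $q$, the right side tends to zero with $k$, uniformly in $\lambda$. For each fixed $k$, $\mathbb EM_e^q$ is bounded in $\lambda$. This proves (15) and completes the proof of the proposition. ∎

### Proof of Proposition 3

(i) We follow [A]. Let $G(u,w)$ and $G^0(u,w)$ be the resolvent kernels of $H$ and $\Delta+A$ between sites of $\mathbb T\times\mathcal G$. For $\lambda$ near $I$, the free kernel decays like $(\min_j|\alpha_j|)^{-d}$ in the tree distance $d$, and $\min_j|\alpha_j|\ge K+c$. So there is $s<1$ with $\sup_u\sum_w|G^0(u,w)|^s\le C$.

As a function of the potential $v$ at $w$, the entry $G(w,u_0)$ is a multiple of $1/(v-\zeta)$ for some $\zeta\in\mathbb C$. Splitting the integral at $|v-\zeta|=|\zeta|/2$ and using the bound on the density gives
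$$\mathbb E\,|v|^s|v-\zeta|^{-s}\le C(1+|\zeta|)^{-s}\le C'\,\mathbb E|v-\zeta|^{-s},$$
with constants depending only on $s$ and $C_0$. By the resolvent identity, the bounded function $g(u)=\mathbb E|G(u,u_0)|^s$ satisfies
$$g(u)\le|G^0(u,u_0)|^s+C'|k|^s\sum_w|G^0(u,w)|^sg(w).$$
For small $k$, iteration gives $\sum_ug(u)\le C$ uniformly in $\eta$. By monotone convergence, for each $E\in I$ and each $u_0$,
$$\lim_{\eta\downarrow0}\sum_u|G(u,u_0)|^2<\infty\quad\text{almost surely}.$$
For independent potentials with densities, this implies almost sure pure point spectrum in $I$ [SW].

(ii) Choose $a\in(-\kappa,\kappa)$ with $a+K+1<\kappa+2\sqrt K$. Let $Q_o=a+kV_o$, where $V_o$ is a standard Cauchy variable conditioned on $|Q_o|\le\kappa$. For small $k$ its density is at most $1/(1+v^2)$. The almost sure spectrum is $[-\kappa-2\sqrt K,\kappa+2\sqrt K]$. Apply (i), with $A=a$, to a compact interval in $(a+K+1,\kappa+2\sqrt K)$. ∎

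## References

[A] M. Aizenman, Localization at weak disorder: some elementary bounds, *Rev. Math. Phys.* 6 (1994).

[ASW] M. Aizenman, R. Sims, S. Warzel, Stability of the absolutely continuous spectrum of random Schrödinger operators on tree graphs, *Probab. Theory Related Fields* 136 (2006).

[AW1] M. Aizenman, S. Warzel, Resonant delocalization for random Schrödinger operators on tree graphs, *J. Eur. Math. Soc.* 15 (2013).

[AW2] M. Aizenman, S. Warzel, Absence of mobility edge for the Anderson random potential on tree graphs at weak disorder, arXiv:1109.2210.

[AW3] M. Aizenman, S. Warzel, Absolutely continuous spectrum implies ballistic transport for quantum particles in a random potential on tree graphs, *J. Math. Phys.* 53 (2012).

[B] L. Bowen, The ergodic theory of free group actions: entropy and the f-invariant, *Groups Geom. Dyn.* 4 (2010).

[BBGSS] J. Banks, J. Breuer, J. Garza-Vargas, E. Seelig, B. Simon, A useful formula for periodic Jacobi matrices on trees, arXiv:2309.00437.

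[BS] Á. Backhausz, B. Szegedy, On large-girth regular graphs and random processes on trees, *Random Structures Algorithms* 53 (2018).

[CHV] E. Csóka, V. Harangi, B. Virág, Entropy and expansion, *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020).

[DS] R. Drogin, C. K. Smart, The regular tree Anderson model at low disorder, arXiv:2511.10564.

[FHH] R. Froese, F. Halasan, D. Hasler, Absolutely continuous spectrum for the Anderson model on a product of a tree with a finite graph, arXiv:1008.2949.

[FHS] R. Froese, D. Hasler, W. Spitzer, Absolutely continuous spectrum for the Anderson model on a tree: a geometric proof of Klein's theorem, *Comm. Math. Phys.* 269 (2007).

[JL] V. Jakšić, Y. Last, Extended states on the Bethe lattice revisited, arXiv:2610.11611.

[K] A. Klein, Extended states in the Anderson model on the Bethe lattice, *Adv. Math.* 133 (1998).

[KS] A. Klein, C. Sadel, Absolutely continuous spectrum for random Schrödinger operators on the Bethe strip, *Math. Nachr.* 285 (2012).

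[LP] R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

[Sh] M. Shamis, Resonant delocalization on the Bethe strip, arXiv:1304.4461.

[SW] B. Simon, T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, *Comm. Pure Appl. Math.* 39 (1986).
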